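# Galerkin approximation of perturbed self-adjoint operators: the sharp condition for spectral inclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strauss proved that the Galerkin method for a relatively compact perturbation of a semibounded operator $T$ is reliable in regions that avoid the essential spectrum and are free of pollution for $T$. We prove an exact eigenvalue count at every point of the plane, including the essential spectrum and polluted gaps. It holds when the perturbation is form compact and its imaginary part lies in the Matsaev ideal. For unbounded $T$ we determine all possible limits of Galerkin spectra, for every form-compact perturbation, and thereby show that the condition is sharp. For domain truncation of $-\Delta+V+iW$ with $|W(x)|\le w(|x|)$, the threshold is $\int^\infty w(r)\,dr/r<\infty$. In particular, in every dimension a positive barrier of size $1/\log|x|$ can hide the whole spectrum.

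## 1. Introduction

### 1.1 Setting

Let $T$ be self-adjoint and bounded below in a separable complex Hilbert space $H$, with form $\mathfrak t$ and form domain $\mathcal V$. Let
$$\mathfrak a(u,v)=\langle Ku,v\rangle_{\mathcal V},\qquad K\text{ compact on }\mathcal V.$$
The form $\mathfrak a$ has relative bound zero, because a sequence that is bounded in $\mathcal V$ and tends to $0$ in $H$ tends weakly to $0$ in $\mathcal V$. Hence $\mathfrak s=\mathfrak t+\mathfrak a$ is closed and sectorial. Let $S$ be its operator. This includes $S=T+A$ for every $|T|^{1/2}$-compact $A$.

The Matsaev ideal $\mathfrak S_\omega$ consists of the compact operators whose singular values satisfy $\|C\|_\omega:=\sum_k s_k(C)/k<\infty$. It contains every Schatten class $\mathfrak S_p$, $p<\infty$. Our condition is
$$\operatorname{Im}K\in\mathfrak S_\omega. \tag{M}$$
It does not depend on the choice of equivalent inner product on $\mathcal V$.

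A *trial space* is a closed subspace $L\subset\mathcal V$ that is compactly embedded in $H$, for example a finite-dimensional one. The restrictions of $\mathfrak t,\mathfrak s$ to $L$ define operators $T_L,S_L$ with discrete spectra. A *trial sequence* is a sequence of trial spaces $L_n$ with $\operatorname{dist}_{\mathcal V}(u,L_n)\to0$ for every $u\in\mathcal V$. We write $T_n,S_n$ for the corresponding operators.

Counting with algebraic multiplicity, put
$$N^+(S,\lambda)=\lim_{r\downarrow0}\ \limsup_{n\to\infty}\ \#\{\text{eigenvalues } z\text{ of }S_n:\ |z-\lambda|<r\}.$$
Define $N^-(S,\lambda)$ with $\liminf$, and define $N^\pm(T,\lambda)$ likewise. The sets $\limsup\sigma(S_n)$ and $\liminf\sigma(S_n)$ are those on which $N^+(S,\cdot)\ge1$ and $N^-(S,\cdot)\ge1$, respectively. We write $\sigma(S_n)\to F$ if both equal $F$.

For $\lambda\notin\sigma_{\rm ess}(T)$, let $m(S,\lambda)$ and $m(T,\lambda)$ be the algebraic multiplicities, which are finite and possibly zero. Put
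$$\nu^\pm(\lambda)=N^\pm(T,\lambda)-m(T,\lambda).$$
These numbers are nonnegative by Lemma 1, and they count the spurious eigenvalues of the unperturbed problem. On $\sigma_{\rm ess}(T)$ put $m(S,\cdot)=m(T,\cdot)=\nu^\pm=\infty$. Finally, let $\ell=\inf\sigma_{\rm ess}(T)$.

### 1.2 Previous results

* Strauss [15, Theorems 2.5 and 2.9] treated $|T|^{1/2}$-compact perturbations. He proved that $N^\pm(S,\lambda)=m(S,\lambda)$ on "$T_n$-uniform" sets, which are open sets on which $\nu^+=0$.
* Boulton, Boussaïd and Lewin [3] proved invariance of the limiting essential spectrum under self-adjoint perturbations satisfying a relative compactness condition.
* Bögli [1] and Bögli, Marletta and Tretter [2] treated non-self-adjoint operators. They confined pollution to the limiting essential spectrum or the essential numerical range, and proved that isolated eigenvalues outside these sets are approximated. Pollution can be produced anywhere in the essential numerical range [2, 5, 10].
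* Marletta and Naboko [11] proved that truncation misses no spectrum for one-dimensional Schrödinger and Jacobi operators with integrable dissipative perturbations.
* Colbrook and Marletta [4] recently proved that domain truncation of $-\Delta+V+iW$ misses no essential spectrum when $d\ge2$ and $0\le W\in L^p$, with $p$ as in Theorem C below. They cover eigenvalues under a unique continuation hypothesis. They also remark that no set is known that characterises invisibility in the way the essential numerical range characterises pollution.
* Pokrzywa [12, 13] studied limits of spectra of compressions of *bounded* operators, in particular those with compact imaginary part. I have not been able to consult the full texts. To my recollection the Matsaev ideal already appears there as the dividing line. I claim no novelty for that idea, nor for statements about limit sets when $T$ is bounded.

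### 1.3 New results

**Theorem A.** *For every trial sequence, the identities*
$$N^\pm(S,\lambda)=m(S,\lambda)+\nu^\pm(\lambda) \tag{1}$$
*hold*

1. *at every $\lambda$ with $\nu^+(\lambda)<\infty$;*
2. *at every $\lambda\in\mathbb C$, if* (M) *holds.*

*In particular, under* (M),
$$\liminf\sigma(S_n)=\sigma(S)\cup\{\nu^->0\},\qquad \limsup\sigma(S_n)=\sigma(S)\cup\{\nu^+>0\}.$$

Strauss's theorems are contained in the case $\nu^+=0$ of part 1. Part 2 says that no spectrum is lost, and that the perturbed problem has exactly the pollution of the unperturbed one, multiplicities included.

**Theorem B.** *Let $T$ be unbounded, with $\sigma_{\rm ess}(T)\ne\emptyset$. Put*
$$\Sigma_0=\overline{\sigma(S)\setminus[\ell,\infty)},\qquad 
\Sigma=\begin{cases}\sigma(S)&\text{if (M) holds},\\ \Sigma_0&\text{if (M) fails}.\end{cases}$$

1. *Every trial sequence satisfies $\Sigma\subset\liminf\sigma(S_n)\subset\limsup\sigma(S_n)\subset\sigma(S)\cup[\ell,\infty)$.*
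2. *For every closed $F$ with $\Sigma\subset F\subset\sigma(S)\cup[\ell,\infty)$, there is an increasing trial sequence of finite-dimensional spaces with $\sigma(S_n)\to F$.*

Thus, for this class of operators, the set of spectral points that can be invisible is exactly $\sigma(S)\setminus\Sigma$.

The criterion is not a condition on the size of the resolvent difference. For example, in $L^2(1,\infty)\oplus\ell^2$ take
$$T=x\oplus\operatorname{diag}(e^k),\qquad S=x\oplus\operatorname{diag}\Big(e^k+\frac{ie^k}{2\log(k+2)}\Big).$$
Then $S$ is normal and $s_k(S^{-1}-T^{-1})=O(e^{-k})$. Nevertheless (M) fails, and some trial sequence misses all of $[1,\infty)$. So Theorem B is not obtained by applying a criterion for bounded operators to $S^{-1}$.

The spaces in Theorem B are adapted to the operator. The next theorem shows that the same threshold governs ordinary domain truncation.

Let $\Omega\subset\mathbb R^d$ be open, and let $V\in L^1_{\rm loc}(\Omega)$ be real and bounded below. Let $T=-\Delta+V$ have form core $C_c^\infty(\Omega)$, and let $S=T+iW$ with $W$ real. Suppose that bounded open sets $\Omega_n\subset\Omega$ eventually contain each compact subset of $\Omega$. By Rellich's theorem, the closures of $C_c^\infty(\Omega_n)$ in $\mathcal V$ form a trial sequence. The resulting operators are the Dirichlet truncations $S_{\Omega_n}$.

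**Theorem C.** *Let $d\ge1$.*

1. *Suppose $W=W_1+W_2$, where $W_1\in L^p$ with $\max(1,d/2)\le p<\infty$ and $p>1$ if $d=2$. Suppose $W_2$ is bounded and the decreasing rearrangement $W_2^*$ of $|W_2|$ satisfies*
$$\int_1^\infty W_2^*(t)\,\frac{dt}t<\infty .$$
*Then $\mathfrak a$ is compact and* (M) *holds. Hence* (1) *holds everywhere and $\sigma(S)\subset\liminf\sigma(S_{\Omega_n})$. This applies if $|W(x)|\le w(|x|)$, where $w$ is non-increasing on $[0,\infty)$ and $\int_1^\infty w(r)\,dr/r<\infty$.*

2. *Let $w:[0,\infty)\to(0,\infty)$ be non-increasing and tend to $0$, with $r^{1/2}w(r)$ eventually non-decreasing and $\int_1^\infty w(r)\,dr/r=\infty$. Let $\Lambda\in(0,\infty]$. There are smooth real functions $V,W$ on $\Omega=\mathbb R^d$ and radii $R_k\to\infty$ such that:*
   * *$V$ is bounded below, and bounded if $\Lambda<\infty$;*
   * *$0<W(x)\le w(|x|)$;*
   * *$\sigma_{\rm ess}(T)=[0,\infty)\subset\sigma(S)$;*
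   * *for every bounded open set $\mathcal O\ni0$,*
$$\liminf_{k\to\infty}\ \inf\operatorname{Re}\sigma(S_{R_k\mathcal O})\ge\Lambda .$$

Part 1 extends the theorem of [4] from $L^p$ to logarithmic decay, and removes the sign and unique continuation hypotheses. Part 2 shows that the new decay condition is sharp. For instance, $W=O((\log|x|)^{-\alpha})$ guarantees spectral inclusion for bounded $W$ if and only if $\alpha>1$.

In part 2, the perturbation $iW$ satisfies all of Strauss's hypotheses, and the spectra of the self-adjoint truncations converge to $\sigma(T)$. Yet for $\Lambda=\infty$ we have $\sigma(S_{R_k\mathcal O})\to\emptyset$.

The use of Schur forms and triangular truncation below goes back to Kahan [9] and Gil'; see Hansmann [7]. Deducing inclusion from a uniform bound on the number of lost eigenvalues is the mechanism of [4]. Lemma 4 is a matrix version of the usual construction of pollution [5, 10]. Section 6 uses complex distortion in the form introduced by Hunziker [8].

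## 2. Preliminaries

In Sections 2–4 we add a constant to $T$ so that
$$T\ge1,\qquad \langle\cdot,\cdot\rangle_{\mathcal V}=\mathfrak t,\qquad\|K\|\le\tfrac12 .$$
The spectra of $S$ and of all $S_L$ then lie in
$$\{z:\ \operatorname{Re}z\ge\tfrac12,\ |\operatorname{Im}z|\le\operatorname{Re}z\}. \tag{2}$$

Let $J:\mathcal V\to H$ be the inclusion, so $\|J\|\le1$. For a closed subspace $L\subset\mathcal V$ with orthogonal projection $P$, put
$$K_L=PKP,\qquad B_L=JPJ^*,\qquad X_L=J(I+K_L)^{-1}PJ^* .$$
The equation $S_Lu=f$ means $(I+K_L)u=PJ^*f$. So $X_L$ and $B_L$ are $S_L^{-1}$ and $T_L^{-1}$, extended by zero on the orthogonal complement of $L$ in $H$. The map $z\mapsto1/z$ identifies $\sigma(S_L)$ with $\sigma(X_L)\setminus\{0\}$, with multiplicities, and likewise for $T_L$ and $B_L$. Moreover,
$$D_L:=X_L-B_L=-J(I+K_L)^{-1}K_LJ^*,$$
$$\operatorname{Im}X_L=-J(I+K_L)^{-1}P(\operatorname{Im}K)P(I+K_L^*)^{-1}J^* .$$
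Therefore
$$s_k(D_L)\le2s_k(K),\qquad s_k(\operatorname{Im}X_L)\le4s_k(\operatorname{Im}K). \tag{3}$$

We omit the index when $L=\mathcal V$. The operator $D$ is compact and $\mathbb C\setminus\sigma_{\rm ess}(B)$ is connected. By Weyl's theorem and analytic Fredholm theory, $\sigma(S)$ consists of $\sigma_{\rm ess}(T)$ together with isolated eigenvalues of finite algebraic multiplicity.

Along a trial sequence $P_n\to I$ strongly, so $P_nKP_n\to K$ in norm. Hence
$$B_n\to B\ \text{ strongly},\qquad \|D_n-D\|\to0. \tag{4}$$

**Lemma 1.** *We have $N^-(T,\lambda)\ge m(T,\lambda)$ for all $\lambda$, and $\nu^+=0$ outside $[\ell,\infty)$.*

*Proof.* Let $\lambda\in\sigma(T)$. Let $\chi$ be continuous, supported near $1/\lambda$, and equal to $1$ at that point. Then $\chi(B_n)\to\chi(B)$ strongly. Rank is lower semicontinuous under strong convergence, which gives the first assertion.

Clearly $\nu^+=0$ off the real line. For $c<\ell$, the min–max principle shows that $T_n$ has at most as many eigenvalues below $c$ as $T$. By the first assertion, all of these are needed to approximate the eigenvalues of $T$. So $\nu^+=0$ below $c$. ∎

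For a Hermitian matrix $C$, define the Hermitian matrix $\mathcal TC$ by
$$(\mathcal TC)_{jk}=i\operatorname{sgn}(k-j)\,C_{jk}.$$
Then $\mathcal TC+iC$ is upper triangular with purely imaginary diagonal. Conversely, an upper triangular matrix $X$ satisfies
$$\operatorname{Re}X=\operatorname{diag}(\operatorname{Re}X_{jj})+\mathcal T(\operatorname{Im}X). \tag{5}$$
In the Hilbert–Schmidt norm, $\|\mathcal TC\|_2\le\|C\|_2$. The next lemma is due to Matsaev and Gohberg–Krein [6, Chapter III]. We include the short proof.

**Lemma 2.** (a) *$\|\mathcal TC\|\le2\|C\|_\omega$.*

(b) *Given $c_1\ge\dots\ge c_r>0$, there is a Hermitian matrix $C$ with exactly these nonzero eigenvalues and $\|\mathcal TC\|\ge\frac14\sum_{k\le r}c_k/k$.*

*Proof.* Let $\mathcal Y$ be the integral operator on $L^2(0,1)$ with kernel $i\operatorname{sgn}(y-x)$. It has the orthonormal eigenbasis $e^{i\pi(2l-1)x}$, $l\in\mathbb Z$, with eigenvalues $-2/(\pi(2l-1))$. So $s_k(\mathcal Y)\le2/k$.

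For a unit vector $f\in\mathbb C^N$,
$$\langle(\mathcal TC)f,f\rangle=\operatorname{tr}(CY),\qquad Y=-\mathcal T(ff^*).$$
Split $(0,1)$ into consecutive intervals of lengths $|f_j|^2$. Up to zero rows and columns and a diagonal unitary, $Y$ is the compression of $-\mathcal Y$ to the corresponding step functions. Hence $s_k(Y)\le2/k$. Part (a) follows from von Neumann's inequality $|\operatorname{tr}(CY)|\le\sum s_k(C)s_k(Y)$.

For (b), take $f=N^{-1/2}(1,\dots,1)$. As $N\to\infty$ the compressions converge to $-\mathcal Y$ in norm. So the $k$th largest eigenvalue of $Y$ tends to $2/(\pi(2k-1))>1/(4k)$. For large $N$, take $C=\sum c_kv_kv_k^*$, where the $v_k$ are orthonormal eigenvectors for the $r$ largest eigenvalues of $Y$. ∎

## 3. Proof of Theorem A

**Proposition 3.** *Assume* (M). *For every $\delta>0$ there is $c_\delta<\infty$ such that, for every trial space $L$ and every real $\zeta>5\delta$,*
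$$\#\{\xi\in\sigma(X_L):|\xi-\zeta|\le5\delta\}\ \ge\ \#\{b\in\sigma(B_L):|b-\zeta|<\delta\}-c_\delta ,$$
*where eigenvalues are counted with multiplicity.*

*Proof.* By dominated convergence, we can choose $r$ with
$$\sum_{k\ge1}\frac{s_{k+r}(\operatorname{Im}K)}k\le\frac\delta8,\qquad s_{r+1}(K)\le\frac\delta2 .$$

First let $\dim L<\infty$. Choose an $H$-orthonormal basis of $L$ in which $X_L$ is upper triangular, with diagonal entries $\xi_j$. Write $\operatorname{Im}X_L=C_1+C_2$, where $C_1$ is the spectral part belonging to the $r$ eigenvalues of largest modulus (all of them if $\dim L\le r$). By (3) and Lemma 2(a),
$$\|\mathcal TC_1\|_2^2\le\|C_1\|_2^2\le4r,\qquad\|C_2\|\le\|C_2\|_\omega\le\delta/2,\qquad\|\mathcal TC_2\|\le\delta .$$
So $\mathcal TC_1$ is within $\delta$ in norm of a matrix of rank at most $4r/\delta^2$. By (3), $\operatorname{Re}D_L$ is within $\delta$ of a matrix of rank at most $2r$. Formula (5) now gives
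$$\operatorname{diag}(\operatorname{Re}\xi_j)=B_L+F_1+F_2,\qquad\operatorname{rank}F_1\le2r+4r/\delta^2,\qquad\|F_2\|\le3\delta .$$

Let $\mathcal E$ be the spectral subspace of $B_L$ for $(\zeta-\delta,\zeta+\delta)$. For $u\in\mathcal E\cap\ker F_1$ we have
$$\|(\operatorname{diag}(\operatorname{Re}\xi_j)-\zeta)u\|\le4\delta\|u\|.$$
So at least $\dim\mathcal E-\operatorname{rank}F_1$ indices satisfy $|\operatorname{Re}\xi_j-\zeta|\le4\delta$.

Also $\operatorname{Im}\xi_j=(C_1)_{jj}+(C_2)_{jj}$, so $|\operatorname{Im}\xi_j|\le3\delta/2$ for all but at most $4r/\delta^2$ indices. The claim follows with $c_\delta=2r+8r/\delta^2$.

For a general $L$, take increasing finite-dimensional subspaces $L'$ whose union is dense in $L$. Since $J|_L$ and $K$ are compact, $B_{L'}\to B_L$ and $X_{L'}\to X_L$ in norm. Away from $0$, the eigenvalue count of a compact operator is upper semicontinuous on closed discs and lower semicontinuous on open discs. So the inequality passes to the limit. ∎

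**Reduction to subsequences.** Fix $\lambda$. By (2) we may assume $\lambda\neq0$, and we put $\zeta=1/\lambda$.

For either operator, passing to a subsequence can only shrink the interval $[N^-,N^+]$. Each endpoint is the common value of $N^-$ and $N^+$ along some subsequence:

* for $N^+$, choose $n_j$ with at least $\min(N^+,j)$ eigenvalues within $1/j$ of $\lambda$;
* for finite $N^-$, choose a subsequence attaining the $\liminf$ on one sufficiently small disc.

So, for each of $T$ and $S$, the numbers $N^\pm$ are the extreme values along subsequences on which $N^+=N^-$ for both operators. It therefore suffices to prove (1) when $N^+(T,\lambda)=N^-(T,\lambda)=:k$. In part 1, $k$ is finite.

**The case $k<\infty$.** Here (M) is not needed. By Lemma 1, $\lambda\notin\sigma_{\rm ess}(T)$. Let $\Gamma$ be any sufficiently small circle about $\zeta$. For large $n$, the operator $B_n$ has exactly $k$ eigenvalues inside $\Gamma$, and its spectrum stays a fixed positive distance from $\Gamma$. So $R_n(z)=(B_n-z)^{-1}$ is uniformly bounded on $\Gamma$.

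Put $R(z)=(B-z)^{-1}$. Use (4), the identity $R_n-R=R_n(B-B_n)R$, the same identity at $\bar z$, and the compactness of $D$. They give
$$R_nD_n\to RD,\qquad R_nD_nR_n\to RDR$$
in norm, uniformly on $\Gamma$. Since $I+RD=R(X-z)$ is invertible on $\Gamma$, it follows that
$$(X_n-z)^{-1}-R_n=-(I+R_nD_n)^{-1}R_nD_nR_n\ \longrightarrow\ (X-z)^{-1}-R$$
in the same sense.

Let $Q_n,E_n,Q,E$ be the Riesz projections of $X_n,B_n,X,B$ for $\Gamma$. Integration gives
$$\|Q_n-(E_n+Q-E)\|\to0 .$$
For large $n$, the operator $E_n+Q-E$ is therefore injective on $\operatorname{ran}Q_n$, so the ranks of the $Q_n$ are bounded. Hence the integer $\operatorname{tr}(Q_n-E_n-Q+E)$ tends to $0$. Eventually
$$\operatorname{rank}Q_n=m(S,\lambda)+k-m(T,\lambda),$$
which is (1).

**The case $k=\infty$, under (M).** Now $\zeta>0$ and $\nu^\pm(\lambda)=\infty$. For every $\delta<\zeta/5$, the right side of the inequality in Proposition 3 tends to infinity along $L_n$. So $N^\pm(S,\lambda)=\infty$. ∎

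## 4. Proof of Theorem B

Part 1 follows from Theorem A, Lemma 1 and the fact that $\liminf\sigma(S_n)$ is closed.

For part 2 we use three Hermitian forms on $\mathcal V$:
$$\mathfrak n=\langle\cdot,\cdot\rangle_H,\qquad\mathfrak h=\operatorname{Re}\mathfrak s,\qquad\mathfrak c=\operatorname{Im}\mathfrak s .$$
They satisfy $\mathfrak n\le\mathfrak t$, $\mathfrak h\le\frac32\mathfrak t$ and $\pm\mathfrak c\le\frac12\mathfrak t$.

Let $\mathcal X$ be a finite-dimensional Hilbert space and let $\Psi:\mathcal X\to\mathcal V$ be linear. For a form $\mathfrak b$, define the operator $\mathfrak b^\Psi$ on $\mathcal X$ by $\langle\mathfrak b^\Psi\xi,\eta\rangle=\mathfrak b(\Psi\xi,\Psi\eta)$. If $\Psi$ is injective, then $S_{\operatorname{ran}\Psi}$ is similar to $(\mathfrak n^\Psi)^{-1}\mathfrak s^\Psi$.

### 4.1 Realising a matrix as a Galerkin matrix

**Lemma 4.** *Let $Z$ be an operator on $\mathcal X$ such that*
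$$\operatorname{Im}Z=\mathfrak c^\Psi,\qquad M:=I-\mathfrak n^\Psi\ge0,\qquad G:=\operatorname{Re}Z-\mathfrak h^\Psi\ge\ell M .$$
*Then there are linear maps $\Phi_n:\mathcal X\to\mathcal V$, vanishing on $\ker M\cap\ker G$, with*
$$\mathfrak t^{\Phi_n}\to G,\qquad\mathfrak n^{\Psi+\Phi_n}\to I,\qquad\mathfrak s^{\Psi+\Phi_n}\to Z .$$
*In particular, the eigenvalues of $S_{\operatorname{ran}(\Psi+\Phi_n)}$ converge to those of $Z$.*

*Proof.* The spectral subspaces of $T$ for $[\ell-\frac1n,\ell+\frac1n]$ and for $[\ell+1+n,\infty)$ are infinite-dimensional. Choose isometries $U_n:\mathcal X\to H$ into the first, tending weakly to $0$. Choose isometries $U_n':\mathcal X\to\mathcal V$ into the second.

Their ranges are orthogonal for both $\mathfrak n$ and $\mathfrak t$. Also $\mathfrak t^{U_n}\to\ell I$ and $\mathfrak n^{U_n'}\to0$. Put
$$\Phi_n=U_nM^{1/2}+U_n'(G-\ell M)^{1/2}.$$
Then $\mathfrak n^{\Phi_n}\to M$ and $\mathfrak t^{\Phi_n}\to G$.

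The maps $\Phi_n$ are bounded into $\mathcal V$ and tend weakly to $0$ in $H$, hence also in $\mathcal V$. So all cross terms with $\Psi$ tend to $0$, and $\mathfrak a^{\Phi_n}\to0$ by compactness. ∎

### 4.2 Moving one eigenvalue

When (M) fails, a nearly real eigenvalue can be moved arbitrarily far by a small Hermitian coupling to an auxiliary block.

**Lemma 5.** *Suppose* (M) *fails. Let $\mathcal U\subset\mathcal V$ be closed and of finite codimension. Let $\delta>0$, $x<\mu$ and $|y|\le\delta$. Then there exist*

* *a finite-dimensional Hilbert space $\mathcal G$ and a linear map $\psi:\mathcal G\to\mathcal U$ with $\mathfrak t^\psi\le\delta$,*
* *a Hermitian operator $A\ge x$ on $\mathcal G$,*
* *a Hermitian operator $E$ on $\mathbb C\oplus\mathcal G$ with $\|E\|\le2\delta$,*

*such that all eigenvalues of*
$$\big((x+iy)\oplus(A+i\mathfrak c^\psi)\big)+E \tag{6}$$
*have real part $\mu$.*

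*Proof.* The compression of $\operatorname{Im}K$ to $\mathcal U$ differs from $\operatorname{Im}K$ by an operator of finite rank, so it is not in $\mathfrak S_\omega$. Hence, for one fixed choice of sign, it has orthonormal eigenvectors with eigenvalues $\pm c_k$, where $c_1\ge c_2\ge\dots>0$ and $\sum c_k/k=\infty$.

By Lemma 2(b), for large $r$ there is a Hermitian matrix $C_0$ on some $\mathbb C^N$ with nonzero eigenvalues $\pm c_1,\dots,\pm c_r$ and $\|\mathcal TC_0\|\ge(\mu-x)/\delta$. Map its eigenvectors to the corresponding eigenvectors in $\mathcal U$, and map its kernel to $0$. This gives a partial isometry $\psi_0$ with $\mathfrak c^{\psi_0}=C_0$. A scalar multiple $\psi_1$ of $\psi_0$ then satisfies, with $C=\mathfrak c^{\psi_1}$,
$$\mathfrak t^{\psi_1}\le\delta,\qquad\|C\|\le\delta/2,\qquad\|\mathcal TC\|=\mu-x .$$

Reversing the order of the basis replaces the operator $\mathcal TC$ by its negative. So we may assume that the smallest eigenvalue of $\mu+\mathcal TC$ is $x$. Let $f$ be a corresponding unit eigenvector, and put
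$$\Pi=ff^*,\qquad\mathcal G=f^\perp,\qquad\psi=\psi_1|_{\mathcal G}.$$
On $\mathbb Cf\oplus\mathcal G$ we have $\mu+\mathcal TC=x\oplus A$ with $A\ge x$. Define
$$C'=y\Pi+(I-\Pi)C(I-\Pi)=y\oplus\mathfrak c^\psi,\qquad E=\mathcal T(C'-C).$$
The difference $C'-C=y\Pi-\Pi C-(I-\Pi)C\Pi$ is a sum of three matrices of rank at most one. Hence
$$\|E\|\le\|C'-C\|_2\le|y|+2\|C\|\le2\delta.$$
The operator (6) equals $\mu+\mathcal TC'+iC'$. This matrix is upper triangular, and its diagonal entries have real part $\mu$. ∎

### 4.3 Clearing the half-line

**Proposition 6.** *Suppose* (M) *fails. Let $u_1,\dots,u_k\in\mathcal V$, $\eta>0$ and $\mu>\ell$. There is a finite-dimensional $L\subset\mathcal V$ such that $\operatorname{dist}_{\mathcal V}(u_i,L)<\eta$ for all $i$, and every $z\in\sigma(S_L)$ satisfies $\operatorname{Re}z>\mu-\eta$ or $\operatorname{dist}(z,\Sigma_0)<\eta$.*

*Proof.* Choose $\varepsilon\in(0,\frac12)$ so small that
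$$\varepsilon(3\mu+\ell+2)<\eta,\qquad\big(\varepsilon+\sqrt{\varepsilon(\ell+2)}\big)\max_i\|u_i\|_{\mathcal V}<\eta, \tag{7}$$
and put $\delta=\varepsilon/5$.

By part 1 of Theorem B and (2), there is a finite-dimensional space $L_0$ containing all $u_i$ such that every eigenvalue of $S_{L_0}$ with real part at most $2\mu$ lies within $\delta$ of $\Sigma_0\cup[\ell,\infty)$. Give $L_0$ the inner product of $H$. Choose an orthonormal basis $(e_j)$ in which $S_{L_0}$ is upper triangular, with diagonal $(\lambda_j)$. Put
$$Z_0=(1-\varepsilon)S_{L_0}+\varepsilon(\ell+1),\qquad z_j=(1-\varepsilon)\lambda_j+\varepsilon(\ell+1).$$

Call $j$ *movable* if $\operatorname{Re}z_j<\mu$ and $\operatorname{dist}(\lambda_j,[\ell,\infty))\le\delta$. For such $j$,
$$\operatorname{Re}z_j\ge\ell+\varepsilon-\delta,\qquad|\operatorname{Im}z_j|\le\delta .$$
If $j$ is not movable and $\operatorname{Re}z_j<\mu$, then $\operatorname{Re}\lambda_j\le2\mu$. In that case $|\lambda_j|\le3\mu$ and $\operatorname{dist}(\lambda_j,\Sigma_0)\le\delta$, so $\operatorname{dist}(z_j,\Sigma_0)<\eta$ by (7).

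*The target matrix.* Apply Lemma 5 to the movable $z_j$ one after another, obtaining $\mathcal G_j,\psi_j,A_j,E_j$. At each step, let $\mathcal U$ consist of the vectors orthogonal, for each of $\mathfrak n,\mathfrak h,\mathfrak c$, to $L_0$ and to the ranges of the earlier $\psi_i$. Regard $E_j$ as acting on $\mathbb Ce_j\oplus\mathcal G_j$. For the other $j$, put $\mathcal G_j=\{0\}$ and $E_j=0$. On $\mathcal X=L_0\oplus\bigoplus_j\mathcal G_j$ define
$$E=\bigoplus_jE_j,\qquad Z=\Big(Z_0\oplus\bigoplus_j(A_j+i\mathfrak c^{\psi_j})\Big)+E,$$
$$\Psi(u,(g_j))=\sqrt{1-\varepsilon}\,u+\sum_j\psi_jg_j .$$
Then $\|E\|\le2\delta$, and $Z$ is block upper triangular for the decomposition $\bigoplus_j(\mathbb Ce_j\oplus\mathcal G_j)$. Its diagonal blocks are the non-movable $z_j$ and operators of the form (6). So every eigenvalue of $Z$ has real part at least $\mu$ or lies at distance less than $\eta$ from $\Sigma_0$.

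*The hypotheses of Lemma 4.* The operators $\mathfrak n^\Psi,\mathfrak h^\Psi,\mathfrak c^\Psi$ are block diagonal for $L_0\oplus\bigoplus_j\mathcal G_j$. Therefore $\operatorname{Im}Z=\mathfrak c^\Psi$, and
$$M=\varepsilon\oplus\bigoplus_j(I-\mathfrak n^{\psi_j})\ge0,\qquad G-E=\varepsilon(\ell+1)\oplus\bigoplus_j(A_j-\mathfrak h^{\psi_j}).$$
The operator $G-E-\ell M$ equals $\varepsilon$ on $L_0$. On $\mathcal G_j$ it is at least $(\ell+\varepsilon-\delta)-\frac32\delta-\ell$. Hence
$$G-\ell M\ge\varepsilon-\tfrac92\delta>0.$$

*Conclusion.* Take $L=\operatorname{ran}(\Psi+\Phi_n)$ from Lemma 4. The spectral assertion holds for large $n$. For $u\in L_0$,
$$\|\Psi u-u\|_{\mathcal V}\le\varepsilon\|u\|_{\mathcal V},\qquad\|\Phi_nu\|_{\mathcal V}^2\to\langle Gu,u\rangle\le\varepsilon(\ell+2)\|u\|_H^2 .$$
By (7), $\operatorname{dist}_{\mathcal V}(u_i,L)<\eta$ for large $n$. ∎

### 4.4 Proof of part 2

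**Step 1: the limit $\Sigma$.** Let $(u_i)$ be dense in $\mathcal V$.

If (M) fails, apply Proposition 6 with $k=n$, $\eta=1/n$ and $\mu=\ell+n$. This gives a trial sequence with $\limsup\sigma(S_n)\subset\Sigma_0$. By part 1, $\sigma(S_n)\to\Sigma_0$.

If (M) holds, take
$$L_n=\operatorname{span}\{1_{[j/n,(j+1)/n)}(T)u_i:\ i\le n,\ 0\le j<n^2\}.$$
This is a trial sequence. The operator $T_n$ is a direct sum with one block for each interval. Each block has its spectrum in that interval, and its size is at most the rank of the corresponding spectral projection. Hence $\nu^+=0$ off $\sigma_{\rm ess}(T)$, and Theorem A gives $\sigma(S_n)\to\sigma(S)$.

**Step 2: the limit $F$.** We have $F=\Sigma\cup(F\cap[\ell,\infty))$. If the second set is nonempty, let $(x_j)$ be a dense sequence in it. Apply Lemma 4 with
$$\mathcal X=L_n\oplus\mathbb C^n,\qquad\Psi(u,\xi)=u,\qquad Z=S_n\oplus\operatorname{diag}(x_1,\dots,x_n).$$
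Here $M=0\oplus I$ and $G=0\oplus\operatorname{diag}(x_j)\ge\ell M$. We obtain a space containing $L_n$ whose Galerkin spectrum is within Hausdorff distance $1/n$ of $\sigma(S_n)\cup\{x_1,\dots,x_n\}$. Call the new spaces $L_n$ again. Then $\sigma(S_n)\to F$.

**Step 3: nesting.** By continuity of matrix eigenvalues, we can choose $\eta_n\in(0,1/n)$ with the following property. If a linear map $\Theta:L_n\to\mathcal V$ is within $\eta_n$ of the inclusion in the $\mathcal V$-operator norm, then $\sigma(S_{\Theta L_n})$ is within Hausdorff distance $1/n$ of $\sigma(S_n)$.

Pass to a subsequence and relabel so that
$$\|(I-P_{k+1})|_{L_k}\|\le2^{-k}\min_{j\le k}\eta_j.$$
Then $\Theta_n=\lim_{k}P_k\cdots P_{n+1}|_{L_n}$ exists and is within $\eta_n$ of the inclusion. Since $\Theta_n=\Theta_{n+1}P_{n+1}|_{L_n}$, the spaces $\Theta_nL_n$ increase. They form a trial sequence whose spectra converge to $F$. ∎

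## 5. Proof of Theorem C, part 1

We may assume $V\ge1$. Extension by zero is then a contraction $\mathcal V\to H^1(\mathbb R^d)$. So it suffices to show that $K_W\in\mathfrak S_\omega$, where $K_U$ denotes the operator of the form $\int Uu\bar v$ on $H^1(\mathbb R^d)$.

For real $U$, the operator $K_U$ is unitarily equivalent to $Y^*(\operatorname{sgn}U)Y$, where $Y=|U|^{1/2}(1-\Delta)^{-1/2}$. We use two standard estimates [14, Theorems 4.1 and 4.2]:

* (Kato–Seiler–Simon) $\|f(x)g(-i\nabla)\|_{\mathfrak S_q}\le C\|f\|_q\|g\|_q$ for $2\le q<\infty$.
* (Cwikel) If $2<q<\infty$, $f\in L^q$ and $g$ is in weak $L^q$, then $s_k(f(x)g(-i\nabla))=O(k^{-1/q})$.

Take $q=2p$, using the second estimate when $p=d/2$ and the first otherwise. This gives $s_k(K_{W_1})=O(k^{-1/p})$, so $K_{W_1}\in\mathfrak S_\omega$.

With $q=2d$, the first estimate gives $s_k(K_U)\le Ck^{-1/d}\|U\|_d$. The set where $|W_2|>W_2^*(\sqrt k)$ has measure at most $\sqrt k$. Splitting $W_2$ along this set, we find that $K_{W_2}$ is compact and that
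$$s_k(K_{W_2})\le C\|W_2\|_\infty k^{-1/(2d)}+W_2^*(\sqrt k).$$
By hypothesis, the right side is summable against $1/k$. So (M) holds and Theorem A applies.

Finally, if $|W|\le w(|x|)$, then $W^*(t)\le w((t/\omega_d)^{1/d})$, where $\omega_d$ is the volume of the unit ball. This gives the last assertion. ∎

## 6. Proof of Theorem C, part 2

We construct a slowly varying potential that extends analytically to $\operatorname{Im}x_1>0$. A complex deformation of the truncated domain then makes it almost constant.

### 6.1 The potential

Put $\beta(t)=\varepsilon w(e^t)$, where $\varepsilon>0$ is fixed below. The hypotheses on $w$ give
$$\beta(s)\le Ce^{|t-s|/2}\beta(t)\quad(s,t\in\mathbb R),\qquad\int_0^\infty\beta=\infty, \tag{8}$$
with $C$ independent of $\varepsilon$.

Because the integral diverges, there is a Lipschitz function $f:\mathbb R\to[0,\infty)$ with $f\le\Lambda$ and $|f'|\le\beta$ that vanishes at arbitrarily large points and satisfies $f(t_k)\to\Lambda$ for some $t_k\to\infty$. Put $R_k=e^{t_k}$. By (8),
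$$|f(s)-f(t)|\le2Ce^{|t-s|/2}\beta(t). \tag{9}$$

Let $\kappa(z)=\frac3{4\pi}\operatorname{sech}(3z/4)$. For $|y|<\pi/2$ we have $\cos(3y/4)\ge\cos(3\pi/8)>0$. Therefore
$$c\,e^{-3|t|/4}\le\operatorname{Re}\kappa(t+iy)\le|\kappa(t+iy)|\le C'e^{-3|t|/4}$$
with absolute constants $c,C'>0$. By Cauchy's theorem, $\int\kappa(t+iy)\,dt=1$.

The convolutions $(\kappa*f)(z)=\int\kappa(z-s)f(s)\,ds$ and $\kappa*\beta$ are analytic in the strip $|y|<\pi/2$. By (8), (9) and the monotonicity of $\beta$, at $z=t+iy$ they satisfy
$$|(\kappa*f)(z)-f(t)|\le C_1\beta(t),\qquad c_1\beta(t)\le\operatorname{Re}(\kappa*\beta)(z)\le|(\kappa*\beta)(z)|\le C_1\beta(t).$$
The constants $c_1,C_1>0$ do not depend on $\varepsilon$ or $f$.

Put $b=2C_1/c_1$ and fix $\varepsilon=1/(C_1(1+b))$. For $\operatorname{Re}\zeta>0$ define
$$\mathcal F(\zeta)=(\kappa*f+ib\,\kappa*\beta)(\log\zeta).$$
This function is analytic, and
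$$|\mathcal F(\zeta)-f(\log|\zeta|)|\le w(|\zeta|),\qquad0<\operatorname{Im}\mathcal F(\zeta)\le w(|\zeta|). \tag{10}$$

Write $x=(x_1,x')$, with $x'$ absent if $d=1$. Set
$$\rho(x)=\sqrt{1+|x'|^2}-ix_1,\qquad V+iW=\mathcal F\circ\rho .$$
Since $|\rho(x)|=\langle x\rangle:=\sqrt{1+|x|^2}$, the stated bounds on $V$ and $W$ follow from (10). As $W$ is bounded and tends to $0$, multiplication by $W$ is compact from $\mathcal V$ to $H$.

Next, $V(x)-f(\log\langle x\rangle)\to0$ at infinity and $f\ge0$. So $\sigma_{\rm ess}(T)\subset[0,\infty)$. If $R\to\infty$ through values with $f(\log R)=0$, then $V\to0$ uniformly on the annuli $R\le\langle x\rangle\le2R$. These annuli contain arbitrarily large balls, and cut-off plane waves in those balls form singular Weyl sequences. Hence $\sigma_{\rm ess}(T)=[0,\infty)\subset\sigma(S)$.

### 6.2 The truncated spectra

We show that
$$\inf\operatorname{Re}\sigma(S_{R\mathcal O})\ge f(\log R)-o(1)\qquad(R\to\infty). \tag{11}$$
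Taking $R=R_k$ then completes the proof.

Choose $\varphi\in C_c^\infty(\mathcal O)$ with $0\le\varphi\le1$ and $\varphi=1$ on a ball $|x|\le r_0$. For $R\ge1$ put $\varphi_R(x)=R\varphi(x/R)$. For complex $\tau$ define
$$M_\tau=I+\tau e_1(\nabla\varphi_R)^{\mathsf T},\qquad j_\tau=\det M_\tau=1+\tau\partial_1\varphi_R,\qquad A_\tau=j_\tau M_\tau^{-1}M_\tau^{-\mathsf T}.$$
There is $\tau_0>0$, independent of $R$, such that $|j_\tau-1|\le\frac12$ and $\|A_\tau-I\|\le\frac12$ for $|\tau|<\tau_0$. On the convex open set
$$\mathcal D=\{\tau:\ |\tau|<\tau_0,\ \operatorname{Im}\tau>-1/R\}$$
we have $\operatorname{Re}(\rho-i\tau\varphi_R)>0$. So $q_\tau=\mathcal F(\rho-i\tau\varphi_R)$ is an analytic function of $\tau\in\mathcal D$ with values in $L^\infty(R\mathcal O)$.

Let $z$ be an eigenvalue of $S_{R\mathcal O}$. Then $0\le\operatorname{Im}z\le w(0)$. Consider the forms
$$\mathfrak b_\tau(u,v)=\int_{R\mathcal O}\Big(A_\tau\nabla u\cdot\nabla\bar v+j_\tau(q_\tau-z)u\bar v\Big),\qquad u,v\in H_0^1(R\mathcal O).$$
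They define an analytic family of operators $\mathcal B_\tau:H_0^1\to H^{-1}$. The gradient part is invertible by the Poincaré inequality and the Lax–Milgram lemma. The other part is compact.

For real $\tau\in\mathcal D$, the map $x\mapsto x+\tau\varphi_R(x)e_1$ is a diffeomorphism of $\mathbb R^d$. It is the identity outside a compact subset of $R\mathcal O$, so it maps $R\mathcal O$ onto itself. This change of variables transforms $\mathfrak b_0$ into $\mathfrak b_\tau$. Hence $\mathcal B_\tau$ has a nontrivial kernel for all real $\tau\in\mathcal D$. By the analytic Fredholm theorem, $\mathcal B_\tau$ is not invertible for any $\tau\in\mathcal D$.

Now take $\tau=i\theta$, with $0<\theta<\tau_0$ fixed. On $R\mathcal O$,
$$\min(\theta,r_0)\,R\le|\rho+\theta\varphi_R|\le C_{\mathcal O}R .$$
For the lower bound, the real part is at least $\theta R$ when $|x|\le r_0R$, and otherwise the modulus is at least $|\rho|\ge r_0R$. Since $|f'|\le\beta\to0$, estimate (10) gives
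$$\epsilon_\theta(R):=\sup_{R\mathcal O}|q_{i\theta}-f(\log R)|\to0\qquad(R\to\infty).$$
Also $|\operatorname{Im}(q_{i\theta}-z)|\le w(0)$. Therefore
$$\operatorname{Re}\big(j_{i\theta}(q_{i\theta}-z)\big)\ge f(\log R)-\epsilon_\theta(R)-\operatorname{Re}z-\theta\|\nabla\varphi\|_\infty w(0).$$
If the right side were nonnegative, then $\mathfrak b_{i\theta}$ would be coercive and $\mathcal B_{i\theta}$ would be invertible. So every eigenvalue satisfies
$$\operatorname{Re}z>f(\log R)-\epsilon_\theta(R)-\theta\|\nabla\varphi\|_\infty w(0).$$
Letting $R\to\infty$ and then $\theta\downarrow0$ proves (11). ∎

## References

1. S. Bögli, *Local convergence of spectra and pseudospectra*, J. Spectr. Theory 8 (2018), 1051–1098.
2. S. Bögli, M. Marletta, C. Tretter, *The essential numerical range for unbounded linear operators*, J. Funct. Anal. 279 (2020), 108509.
3. L. Boulton, N. Boussaïd, M. Lewin, *Generalised Weyl theorems and spectral pollution in the Galerkin method*, J. Spectr. Theory 2 (2012), 329–354.
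4. M. J. Colbrook, M. Marletta, *No spectral invisibility for dissipative barrier truncations in any dimension*, arXiv:2607.22120 (2026).
5. J. Descloux, *Essential numerical range of an operator with respect to a coercive form and the approximation of its spectrum by the Galerkin method*, SIAM J. Numer. Anal. 18 (1981), 1128–1133.
6. I. C. Gohberg, M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space*, Amer. Math. Soc., 1970.
7. M. Hansmann, *Variation of discrete spectra for non-selfadjoint perturbations of selfadjoint operators*, Integral Equations Operator Theory 76 (2013), 163–178.
8. W. Hunziker, *Distortion analyticity and molecular resonance curves*, Ann. Inst. H. Poincaré Phys. Théor. 45 (1986), 339–358.
9. W. Kahan, *Spectra of nearly Hermitian matrices*, Proc. Amer. Math. Soc. 48 (1975), 11–17.
10. M. Levitin, E. Shargorodsky, *Spectral pollution and second-order relative spectra for self-adjoint operators*, IMA J. Numer. Anal. 24 (2004), 393–416.
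11. M. Marletta, S. Naboko, *The finite section method for dissipative operators*, Mathematika 60 (2014), 415–443.
12. A. Pokrzywa, *Spectra of compressions of an operator with compact imaginary part*, J. Operator Theory 3 (1980), 151–158.
13. A. Pokrzywa, *Limits of spectra of strongly converging compressions*, J. Operator Theory 12 (1984), 199–212.
14. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Amer. Math. Soc., 2005.
15. M. Strauss, *The Galerkin method for perturbed self-adjoint operators and applications*, J. Spectr. Theory 4 (2014), 113–151. Theorem numbers refer to arXiv:1309.0232.
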